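\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ol}{\overline}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\const}{\mathrm{const}}

\begin{document}

\title{A Short Proof of the Optimal Field Estimates\\ for Circular Inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, elementary proof of the upper and lower bounds of
Ammari, Kang, Lee, Lee and Lim for the electric field near two almost
touching circular inclusions. The conductivities and radii are
arbitrary, the constants are explicit, and the two bounds have the same
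denominator. Both come from comparing one series with a geometric
series. The same argument proves the estimates of these authors for an
inclusion near the boundary of a disk.
\end{abstract}

\noindent{\footnotesize Mathematics subject classification (MSC2020):
Primary 35J25; Secondary 31A25, 78A30}

\section{Introduction and statements of results}

The aim of this paper is to prove, by calculus alone, the gradient
estimates of Ammari, Kang, Lee, Lee and Lim \cite{AKLLL}. These
estimates describe the electric field in a planar composite when two
fibers approach each other and their conductivities tend to $0$ or
$+\infty$ at the same time.

If the conductivities stay away from $0$ and $+\infty$, the field is
bounded. This is due to Bonnetier and Vogelius \cite{BV} for touching
disks and to Li and Vogelius \cite{LV} for general inclusions. For two
disks of arbitrary conductivities, a lower bound was found in
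\cite{AKL}; it was sharpened and joined by an upper bound in
\cite{AKLLL}. The proof there represents the solution by layer
potentials, follows the orbits of repeated reflections before and after
a threshold of about $\ep^{-1/2}$ steps, where $\ep$ is the width of
the gap, and treats tangential derivatives through a conjugate problem.
Dong and Li \cite{DL} later obtained estimates of this kind by
constructing a Green's function, and Ji and Kang \cite{JK} by
diagonalizing the Neumann--Poincar\'e operator. Both papers also cover
source terms and higher derivatives, which we do not consider. There is
a simple method for perfect conductors \cite{LYun}, and a maximum
principle proof for fixed positive conductivities \cite{LW}, but these
do not give the transition between the two regimes. See \cite{DY} for a
recent survey.

We begin with two inclusions in the plane. Let $B_j=B(Z_j,r_j)$,
$j=1,2$, be disks at distance $\ep>0$, with conductivities
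$k_j\in[0,+\infty]$. For an entire harmonic function $H$, consider
\begin{equation}\label{free}
\begin{cases}
\nabla\cdot\Bigl(1+\sum_{j=1,2}(k_j-1)\chi(B_j)\Bigr)\nabla u=0
 &\text{in }\RR^2,\\
u(X)-H(X)=O(|X|^{-1})&\text{as }|X|\to+\infty.
\end{cases}
\end{equation}
Put $\sigma_j=(k_j-1)/(k_j+1)$, with $\sigma_j=1$ if $k_j=+\infty$. The
equation means that $u$ is continuous, harmonic off the circles,
$C^1$ up to them from each side, and
\begin{equation}\label{trans}
(1-\sigma_j)\,\p_\nu u|_+=(1+\sigma_j)\,\p_\nu u|_-
\quad\text{on }\p B_j,\qquad \int_{\p B_j}\p_\nu u|_+=0 .
\end{equation}
Here $\nu$ is the outward normal, and $+$ and $-$ mark exterior and
interior limits. For finite $k_j$, the first condition is
$\p_\nu u|_+=k_j\p_\nu u|_-$ and implies the second. For $k_j=+\infty$,
the conditions say that $B_j$ is an uncharged perfect conductor.

Let $R_j$ be the reflection (inversion) in $\p B_j$. The map $R_1R_2$
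has one fixed point in each disk; let $I$ be the segment joining them.
Let $X_j$ be the point of $\p B_j$ nearest to the other disk, and let
$\nu^{(j)}$, $T^{(j)}$ be the unit normal and tangent to $\p B_j$.
Write $r_{\min}$, $r_{\max}$ for the smaller and the larger radius, and
set
\[
r_*=\sqrt{\frac{2r_1r_2}{r_1+r_2}},\qquad
\gamma=\frac{r_*}{r_{\min}}\sqrt\ep,\qquad \tau=\sigma_1\sigma_2 .
\]

\begin{thm}\label{first}
Let $u$ solve \eqref{free}.
\begin{itemize}
\item[{\rm(i)}] For $j=1,2$, let $e=\nu^{(j)}(X_j)$ if $k_1,k_2>1$, and
$e=T^{(j)}(X_j)$ if $k_1,k_2<1$. In either case,
\begin{equation}\label{lower}
\bigl|\nabla u|_+(X_j)\bigr|\ge
\frac{\inf_{X\in I}|\la\nabla H(X),e\ra|}{4\,(1-\tau+\min\{1,\gamma\})}.
\end{equation}
\item[{\rm(ii)}] For all $k_1,k_2$ and every bounded set
$\Om\supset B_1\cup B_2$,
\begin{equation}\label{upper}
\|\nabla u\|_{L^\infty(\Om)}\le
\frac{52\,\|\nabla H\|_{L^\infty(\Om)}}{1-|\tau|+\min\{1,\gamma\}}.
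\end{equation}
\end{itemize}
\end{thm}

This contains \cite[Theorem 1.1]{AKLLL}, where $\min\{1,\gamma\}$ is
replaced by $\gamma$ in \eqref{lower} and by
$\gamma'=(r_*/r_{\max})\sqrt\ep\le\gamma$ in \eqref{upper}. The former
follows for every $\ep$, and the latter whenever $\gamma'\le1$, in
particular for $\ep\le r_{\max}$. (The upper bound is proved in
\cite{AKLLL} for small $\ep$. Some restriction is needed, since for
linear $H$ the bound with $\gamma'$ tends to zero as $\ep\to+\infty$,
whereas $\nabla u\to\nabla H$ at infinity.) Note that $\gamma$ is
comparable to $\sqrt{\ep/r_1+\ep/r_2}$, the scale that appears in
\cite{DL,JK}.

The second configuration is a disk $\Om$ of radius $\rho$ containing a
disk $B$ of radius $r$ and conductivity $k\in[0,+\infty]$, with
$0<\ep:=\operatorname{dist}(B,\p\Om)<\rho-r$. We consider
\begin{equation}\label{bounded}
\nabla\cdot\bigl(1+(k-1)\chi(B)\bigr)\nabla u=0\quad\text{in }\Om,
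\end{equation}
interpreted as above. Let $X_1\in\p B$ and $X_2\in\p\Om$ be the points
at distance $\ep$. Let $R_B$, $R_\Om$ be the reflections in the two
circles, let $P_1\in B$ and $P_2\notin\ol\Om$ be the fixed points of
$R_BR_\Om$, and let $J_j$ be the segment from $P_j$ to $X_j$. We write
$\nabla u(X_j)$ for the limit from $\Om\setminus\ol B$, and set
\[
\sigma=\frac{k-1}{k+1},\qquad r^*=\sqrt{\frac{\rho-r}{\rho r}},\qquad
d=1-|\sigma|+\min\{1,r^*\sqrt\ep\}.
\]
The layer potentials
\[
\Scal_\Om g(X)=\frac1{2\pi}\int_{\p\Om}\ln|X-Y|\,g(Y)\,ds_Y,\qquad
\Dcal_\Om f(X)=\frac1{2\pi}\int_{\p\Om}
\frac{\la Y-X,\nu_Y\ra}{|X-Y|^2}f(Y)\,ds_Y
\]
serve only to put the results in the form of \cite[Theorems 1.2 and
1.3]{AKLLL}. On $J_2$ their gradients are taken from outside $\Om$. Fix
$0<\alpha<1$.

\begin{thm}\label{second}
Let $u$ solve \eqref{bounded} with $u=f\in C^{1,\alpha}(\p\Om)$ on
$\p\Om$.
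\begin{itemize}
\item[{\rm(i)}] If $k>1$ and $e$ is a unit normal to $\p B$ at $X_1$,
then
\[
|\nabla u(X_j)|\ge\frac1{2d}\inf_{J_j}|\la\nabla\Dcal_\Om f,e\ra|,
\qquad j=1,2.
\]
\item[{\rm(ii)}] For every $k$,
$\|\nabla u\|_{L^\infty(\Om)}\le C\|f\|_{C^{1,\alpha}(\p\Om)}/d$, where
$C=C(\rho,\alpha)$.
\end{itemize}
\end{thm}

\begin{thm}\label{third}
Let $u$ solve \eqref{bounded} with $\p_\nu u=g\in C^{\alpha}(\p\Om)$ on
$\p\Om$, where $\int_{\p\Om}g=\int_{\p\Om}u=0$.
\begin{itemize}
\item[{\rm(i)}] If $k<1$ and $e$ is a unit tangent to $\p B$ at $X_1$,
then
\[
|\nabla u(X_j)|\ge\frac1{2d}\inf_{J_j}|\la\nabla\Scal_\Om g,e\ra|,
\qquad j=1,2.
\]
\item[{\rm(ii)}] For every $k$,
$\|\nabla u\|_{L^\infty(\Om)}\le C\|g\|_{C^{\alpha}(\p\Om)}/d$, where
$C=C(\rho,\alpha)$.
\end{itemize}
\end{thm}

Each of the three problems reduces to one equation
$h=G+\tau\,h\circ M+\const$ on one disk, where $M$ is the product of
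the two reflections. We move the fixed points of $M$ to $\pm1$ by a
similarity, which does not distort gradients. The $n$th iterate of $M$
then has derivative $(\cosh ns+z\sinh ns)^{-2}$ for some $s>0$, and both
bounds can be read off from this formula. No integral equation, Green's
function, spectral expansion or conjugate problem is needed, and nothing
is expanded in $\ep$.

The ingredients have a long history. The solution by repeated images is
classical \cite{HHH,CG} and also underlies \cite{AKL,AKLLL,DL}; for its
formulation by functional equations see \cite{MR}. Our normalization is
that of bipolar coordinates, used for these two configurations in
\cite{LYu} and \cite{HL}. The closest earlier argument is
\cite[Lemma 3.1]{DL}, where geometric decay of the derivatives of the
iterates is obtained by solving a recursion and estimating the fixed
points. What we add is the reduction of the whole proof to the two
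inequalities \eqref{key} below, which hold with absolute constants.

Section 2 contains two lemmas. We deduce Theorem \ref{first} from them
in Section 3, and the other two theorems in Section 4.

\section{Preliminaries}

Each problem has at most one solution. Indeed, if $w$ is the difference
of two solutions and $U$ is the region of conductivity $1$ outside the
inclusions, Green's formula and \eqref{trans} give
$\int_U|\nabla w|^2=-\sum_{k_j<\infty}k_j\int_{B_j}|\nabla w|^2\le0$.
So $w$ is constant in $U$, hence also in the inclusions, and the
condition at infinity or on $\p\Om$ makes the constant zero. It is
therefore enough to construct a solution and estimate it.

Let $D$ be a disk with center $Z$ and reflection $R_D$. For a function
$h$ on $\ol D$, define
\[
E_Dh=h\quad\text{on }\ol D,\qquad E_Dh=h\circ R_D\quad\text{outside }D.
\]
The first lemma is the classical circle theorem; compare \cite{HHH}.

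\begin{lem}\label{circle}
Let $h\in C^1(\ol D)$ be harmonic in $D$. Then $E_Dh$ is continuous, is
harmonic off $\p D$, equals $h(Z)+O(|X|^{-1})$ at infinity, and
satisfies $|\nabla E_Dh|\le\|\nabla h\|_{L^\infty(D)}$. If $v$ is
harmonic near $\ol D$ and $v-h$ is constant on $\ol D$, then
$u=v-\sigma E_Dh$ satisfies
\begin{equation}\label{jump}
\p_\nu u|_\pm=(1\pm\sigma)\,\p_\nu h,\qquad
\p_Tu=(1-\sigma)\,\p_Th\qquad\text{on }\p D,
\end{equation}
and hence the conditions \eqref{trans} on $\p D$ with parameter
$\sigma$.
\end{lem}

\begin{proof}
The map $R_D$ is anticonformal and sends $\infty$ to $Z$, and its
differential has norm at most $1$ outside $D$. It fixes $\p D$
pointwise and reverses the normal vector there. The assertions follow
from the chain rule and $\int_{\p D}\p_\nu h=0$.
\end{proof}

Identify $\RR^2$ with $\mathbb C$, and for real $t$ put
\[
M_t(z)=\frac{z\cosh t+\sinh t}{z\sinh t+\cosh t},\qquad
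\text{so that}\qquad M_t'(z)=\frac1{(\cosh t+z\sinh t)^2}.
\]
These maps fix $\pm1$ and satisfy $M_t(\tanh w)=\tanh(w+t)$. Hence
$M_sM_t=M_{s+t}$, and $M_t(x)\in[x,1]$ when $t\ge0$ and $0\le x\le1$.
Since $\cosh t\ge e^t/2$ and $\cosh t+\sinh t=e^t$, we have for $t\ge0$
\begin{equation}\label{key}
|M_t'(z)|\le4e^{-2t}\quad(\operatorname{Re}z\ge0),\qquad\quad
M_t'(x)\ge e^{-2t}\quad(0\le x\le1).
\end{equation}

For $t\ne0$, let $D_t$ be the disk with center $\coth t$ and radius
$1/|\sinh t|$. For $t>0$ it has $[\tanh\frac t2,\coth\frac t2]$ as a
diameter, so it lies in the right half-plane, contains $1$, and shrinks
as $t$ grows. From $\coth^2t-1=\sinh^{-2}t$ we get
\begin{equation}\label{refl}
R_{D_t}(z)=\frac{\bar z\coth t-1}{\bar z-\coth t}
=M_t(-\bar z)=-\ol{M_{-t}(z)},\qquad R_{D_a}R_{D_b}=M_{a-b},
\end{equation}
and the distance between two centers is given by
\begin{equation}\label{cosine}
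(\coth a-\coth b)^2=\frac1{\sinh^2a}+\frac1{\sinh^2b}
-\frac{2\cosh(a-b)}{\sinh a\,\sinh b}.
\end{equation}
For $a,s>0$, the map $M_s=R_{D_{a+s}}R_{D_a}$ sends $\ol{D_a}$ into
$D_{a+s}\subset D_a$.

\begin{lem}\label{series}
Let $a,s,\gamma>0$ and $\tau\in[-1,1]$. Suppose that
\begin{equation}\label{hyp}
1+\gamma^2/2\le\cosh s\le(1+\gamma^2)^2,
\end{equation}
and put $d=1-|\tau|+\min\{1,\gamma\}$. For every harmonic
$G\in C^1(\ol{D_a})$ there is a harmonic $h\in C^1(\ol{D_a})$ with
\begin{equation}\label{func}
h=G+\tau\,h\circ M_s+\const
\end{equation}
and the following properties.
\begin{itemize}
\item[{\rm(a)}] $\|\nabla h\|_{L^\infty(D_a)}\le
12\,\|\nabla G\|_{L^\infty(D_a)}/d$.
\item[{\rm(b)}] Let $\tau\ge0$, let $e$ be a unit vector, and let
$\tanh\frac a2\le x_0\le1$. If $\p_eG\ge m\ge0$ on $[x_0,1]$, then
$\p_eh\ge m/(4d)$ on $[x_0,1]$.
\end{itemize}
\end{lem}

\begin{proof}
Put $q=e^{-2s}$ and
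\[
h=\sum_{n=0}^\infty\tau^n\bigl(G\circ M_{ns}-G(1)\bigr).
\]
The $n$th term is harmonic and vanishes at $1$. By \eqref{key}, its
gradient is at most $4|\tau|^nq^n\|\nabla G\|_\infty$. So the series
converges in $C^1(\ol{D_a})$, its sum satisfies \eqref{func}, and
\[
\|\nabla h\|_\infty\le\frac{4\|\nabla G\|_\infty}{1-|\tau|q}.
\]
Under the assumptions of (b), \eqref{key} gives for $x\in[x_0,1]$
\[
\p_eh(x)=\sum_{n=0}^\infty\tau^nM_{ns}'(x)\,(\p_eG)(M_{ns}(x))
\ge\frac m{1-\tau q}.
\]

It remains to check that $d/3\le1-|\tau|q\le4d$. Let
$\delta=\min\{1,\gamma\}$. By \eqref{hyp},
\[
\frac{\delta^2}4\le1-\frac1{1+\gamma^2}\le\tanh^2s
\le1-\frac1{(1+\gamma^2)^4}\le4\delta^2 .
\]
Since $1-q=(1+q)\tanh s$, this yields $\delta/2\le1-q\le4\delta$. The
claim follows, because $1-|\tau|q$ lies between the maximum and the sum
of $1-|\tau|$ and $1-q$.
\end{proof}

\section{Proof of Theorem \ref{first}}

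Choose $p>0$ with $\sqrt{r_1^2+p^2}+\sqrt{r_2^2+p^2}=r_1+r_2+\ep$. The
theorem is invariant under similarities, so we may assume that $p=1$
and, after a rigid motion, that $B_1=D_a$ and $B_2=D_{-b}$ with
$a,b>0$. By \eqref{refl}, $R_1R_2=M_s$ with $s=a+b$. Thus $I=[-1,1]$
and $X_1=\tanh\frac a2$. By \eqref{cosine},
\[
\cosh s=1+\frac\ep{r_1}+\frac\ep{r_2}+\frac{\ep^2}{2r_1r_2},
\]
which lies between $1+\eta$ and $(1+\eta)^2$ for $\eta=\ep/r_{\min}$.
Since $\gamma^2=2\eta\,r_{\max}/(r_1+r_2)$ lies in $[\eta,2\eta]$,
condition \eqref{hyp} holds.

\medskip\noindent{\sl The solution.}
Let $h_1$ be the function on $\ol{B_1}$ given by Lemma \ref{series} for
\[
G=H-\sigma_2\,H\circ R_2,
\]
and define $h_2=H-\sigma_1\,h_1\circ R_1$ on $\ol{B_2}$. By
\eqref{func},
\[
H-\sigma_2\,h_2\circ R_2=G+\tau\,h_1\circ M_s=h_1+\const
\qquad\text{on }\ol{B_1}.
\]
So for $\{i,j\}=\{1,2\}$ the function $H-\sigma_iE_{B_i}h_i$ is
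harmonic near $\ol{B_j}$ and differs from $h_j$ by a constant on
$\ol{B_j}$. Lemma \ref{circle}, applied to each disk, shows that
\begin{equation}\label{rep}
u=H-\sum_{j=1,2}\sigma_j\bigl(E_{B_j}h_j-h_j(Z_j)\bigr)
\end{equation}
is the solution of \eqref{free}.

\medskip\noindent{\sl The upper bound.}
Let $K=\|\nabla H\|_{L^\infty(\Om)}$ and
$d=1-|\tau|+\min\{1,\gamma\}\le2$. We have $|\nabla G|\le2K$ on $B_1$.
Lemma \ref{series}(a) gives $|\nabla h_1|\le24K/d$, and hence
$|\nabla h_2|\le K+24K/d$. By \eqref{rep} and Lemma \ref{circle},
\[
\|\nabla u\|_{L^\infty(\Om)}\le2K+48K/d\le52K/d .
\]

\medskip\noindent{\sl The lower bound.}
By symmetry we may take $j=1$. Up to sign, $e=(1,0)$ if
$\sigma_1,\sigma_2>0$, and $e=(0,1)$ if $\sigma_1,\sigma_2<0$. We may
assume that $m=\inf_I|\p_eH|$ is positive. Then $\p_eH$ has one sign on
$I$, and after replacing $H$ by $-H$ if necessary, $\p_eH\ge m$ there.

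For $x\in[X_1,1]$, \eqref{refl} shows that $R_2(x)=-M_b(x)\in I$ and
that the differential of $R_2$ at $x$ is
$M_b'(x)\operatorname{diag}(-1,1)$. In both cases, therefore,
\[
\p_eG(x)=\p_eH(x)+|\sigma_2|\,M_b'(x)\,(\p_eH)(R_2(x))\ge m .
\]
Now \eqref{jump} and Lemma \ref{series}(b) give
\[
\p_eu|_+(X_1)=(1+|\sigma_1|)\,\p_eh_1(X_1)\ge\frac m{4d},
\]
which proves \eqref{lower}. \qed

\section{Proofs of Theorems \ref{second} and \ref{third}}

We prove the two theorems together. In the Dirichlet case put
$\tau=\sigma$ and $V=\Dcal_\Om f$. In the Neumann case put
$\tau=-\sigma$ and $V=\Scal_\Om g$. Let $H$ be a harmonic function in
$\Om$ with the given Dirichlet or Neumann data.

We use two classical facts about a disk without inclusions. First,
$H\in C^1(\ol\Om)$, and $\|\nabla H\|_{L^\infty(\Om)}$ is at most
$C(\rho,\alpha)$ times $\|f\|_{C^{1,\alpha}}$ or $\|g\|_{C^\alpha}$,
respectively. This follows from Privalov's theorem that conjugation is
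bounded on $C^\alpha$ of a circle \cite[Chapter III]{Z}. Second,
\begin{equation}\label{layer}
\nabla V=\pm\tfrac12\nabla E_\Om H\qquad\text{off }\p\Om,
\end{equation}
with a fixed sign on each side. Indeed, on a circle the jump relations
read $\Dcal_\Om f|_\pm=\mp f/2+\const$ and
$\p_\nu\Scal_\Om g|_\pm=\pm g/2$, and these data determine the bounded
harmonic function $V$ on each side up to a constant. It thus suffices
to estimate $\nabla u$ in terms of $\nabla H$, and for this we may
rescale.

As $p$ runs over $(0,\infty)$, $\sqrt{\rho^2+p^2}-\sqrt{r^2+p^2}$
decreases from $\rho-r$ to $0$. Choose $p$ so that it equals
$\rho-r-\ep$, the distance between the centers, and scale so that
$p=1$. After a rigid motion, $\Om=D_a$ and $B=D_b$ with $0<a<b$. Then
$R_BR_\Om=M_s$ with $s=b-a$, and
\[
X_1=\tanh\tfrac b2,\qquad X_2=\tanh\tfrac a2,\qquad
J_1=[X_1,1],\qquad J_2=[-1,X_2].
\]
Put $\gamma=r^*\sqrt\ep$. By \eqref{cosine},
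\[
\cosh s-1=\frac{\ep\,(2(\rho-r)-\ep)}{2\rho r}\in[\gamma^2/2,\gamma^2],
\]
so \eqref{hyp} holds.

\medskip\noindent{\sl The solution and the upper bounds.}
Let $h$ be given on $\ol\Om$ by Lemma \ref{series} with $G=H$. Set
$w=E_B(h|_{\ol B})$ and $u=h-\sigma w+c$, where $c$ is a constant. By
Lemma \ref{circle}, $u$ solves \eqref{bounded}. Near $\p\Om$,
\eqref{func} gives
\[
u=H+(\tau\,w\circ R_\Om-\sigma w)+\const .
\]
On $\p\Om$, the bracket vanishes if $\tau=\sigma$, and its normal
derivative vanishes if $\tau=-\sigma$. So $u$ is the required solution
for a suitable $c$. Part (ii) of both theorems follows from
\[
\|\nabla u\|_{L^\infty(\Om)}\le2\|\nabla h\|_{L^\infty(\Om)}
\le24\,\|\nabla H\|_{L^\infty(\Om)}/d .
\]

\medskip\noindent{\sl The lower bounds.}
In part (i) of either theorem, $\tau>0$. We may take $e=(1,0)$ in the
Dirichlet case and $e=(0,1)$ in the Neumann case. Fix $j$ and let
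$m_j=\inf_{[X_j,1]}|\p_eH|$. We claim that
\begin{equation}\label{mj}
m_j\ge2\inf_{J_j}|\p_eV|.
\end{equation}
For $j=1$ this is \eqref{layer}. For $j=2$ it follows from
\eqref{layer} because $R_\Om$ maps $J_2$ onto $[X_2,1]$, and its
differential on $J_2$ is diagonal with norm at most $1$.

As in Section 3, we may assume that $\p_eH\ge m_j>0$ on $[X_j,1]$.
Lemma \ref{series}(b) then gives $\p_eh\ge m_j/(4d)$ on $[X_j,1]$. For
$j=1$, \eqref{jump} yields
\[
\p_eu|_+(X_1)=(1+\tau)\,\p_eh(X_1)\ge\frac{m_1}{4d}.
\]
For $j=2$, note that
$-\sigma\p_ew=\tau\p_e(w\circ R_\Om)=\tau\p_e(h\circ M_s)$ at $X_2$ in
both cases. Since $M_s(X_2)\in[X_2,1]$,
\[
\p_eu(X_2)=\p_eh(X_2)+\tau M_s'(X_2)\,(\p_eh)(M_s(X_2))
\ge\frac{m_2}{4d}.
\]
Together with \eqref{mj}, this proves part (i) of both theorems. \qed

\end{document}
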